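\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\br}{br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{A Classification of Groups Acting on Horocyclic Products}
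\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group acts geometrically on a horocyclic product of $\CAT(-\kappa)$ spaces if and only if it is virtually $(\Lambda\times L)\rtimes\Z$ with $\Lambda\times L$ infinite, where $L$ is finite or the lamp group of a cross-wired lamplighter, and $\Lambda$ is a torsion-free nilpotent group of finite rank whose monodromy satisfies an explicit condition at every place of $\Q$. We also determine which horocyclic products of millefeuille spaces admit geometric actions. This extends a theorem of Caplinger and Levitin to the groups that are not finitely presented, and answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Two negatively curved spaces $X$ and $Y$ with height functions $h_X$ and $h_Y$ (negatives of Busemann functions) have a \textit{horocyclic product}
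\[X\bowtie Y=\{(x,y)\in X\times Y\mid h_X(x)+h_Y(y)=0\}.\]
We use this term only under the hypotheses of Caplinger--Levitin \cite{CL}. The factors are proper, geodesically complete and $\CAT(-\kappa)$, and the heights are based at non-isolated boundary points $\infty_X,\infty_Y$. The metric is the length metric induced by $\nu(d_X,d_Y)$, for a monotone norm $\nu$ on $\R^2$ with $\nu(1,1)=1$ and $\nu(x,y)\ge(|x|+|y|)/2$. Lattices in Sol, the groups $\BS(1,n)$ and the lamplighter groups all act \textit{geometrically} (isometrically, properly discontinuously and cocompactly) on such spaces.

Let $G$ act geometrically on $X\bowtie Y$. The main theorem of \cite{CL} is a trichotomy governed by the boundaries $\partial_lX=\partial X\setminus\{\infty_X\}$ and $\partial^uY=\partial Y\setminus\{\infty_Y\}$. When both are connected, $G$ is virtually $H\rtimes\Z$ with $H$ finitely generated and virtually nilpotent. When one is connected, $G$ is a strictly ascending HNN extension of such an $H$. When neither is connected, the conclusion is only that $G$ is not finitely presented.

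We give a description of $G$ that covers all three cases and is both necessary and sufficient. It has two building blocks.

\begin{Def}[Confining pair, cross-wired shift]
Let $\alpha$ be an automorphism of a group $H$. For subgroups $A,B\subset H$, write $A_n=\alpha^n(A)$ and $B_n=\alpha^{-n}(B)$. The pair $(A,B)$ is \textit{confining} if
\begin{enumerate}
\item $A\subset A_1$ and $B\subset B_1$, with finite index;
\item $\bigcup_nA_n=\bigcup_nB_n=H$;
\item $A\cap B$ is finitely generated and virtually nilpotent.
\end{enumerate}
The numbers $[A_1:A]$ and $[B_1:B]$ are the \textit{indices} of $\alpha$. We call $\alpha$ a \textit{cross-wired shift} if it has a confining pair with $A\cap B$ finite.
\end{Def}

The indices do not depend on the pair, and those of a cross-wired shift have a common value $q$, its \textit{degree} (Corollary \ref{cor:indices}). The basic example is the shift of $\bigoplus_\Z F$, for a finite group $F$ of order $q$. The definition is modeled on the work of Cornulier--Fisher--Kashyap \cite{CFK}, who use pairs with finite intersection to characterize \textit{cross-wired lamplighters}, the cocompact lattices of horocyclic products of two regular trees.

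\begin{Def}[Horocyclic automorphism]
Let $\phi$ be an automorphism of a finite-dimensional nilpotent Lie algebra $\n$ over $\Q$, possibly zero. For $p$ a prime or $\infty$, with $\Q_\infty=\R$, let
\[\n\otimes\Q_p=\n_p^+\oplus\n_p^0\oplus\n_p^-\]
be the $\phi$-invariant decomposition according to whether the eigenvalues have absolute value $|\cdot|_p$ greater than, equal to, or less than $1$. We call $\phi$ \textit{horocyclic} if
\[\n_\infty^0=0\qquad\text{and}\qquad[\n_p^+,\n_p^-]=0\quad\text{for every }p\le\infty.\]
\end{Def}

An automorphism of a torsion-free nilpotent group of finite rank is called horocyclic if it induces a horocyclic automorphism of the rational Malcev Lie algebra. We write $a=a(\phi)$ for the least positive integer with $a\det(x-\phi)\in\Z[x]$, and $b=b(\phi)=a|\det\phi|$ for the absolute value of the constant term of this polynomial.

\begin{Theorem}\label{thm:A}
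A group $G$ acts geometrically on some horocyclic product if and only if it has a finite-index subgroup
\[(\Lambda\times L)\rtimes_{(\phi,\psi)}\Z\]
in which $\Lambda\times L$ is infinite and
\begin{enumerate}
\item $\Lambda$ is torsion-free nilpotent of finite rank, $\phi$ is horocyclic, and $\Lambda\rtimes_\phi\Z$ is finitely generated;
\item $\psi$ is a cross-wired shift of $L$, of some degree $q\ge1$.
\end{enumerate}
The group $L$ is then locally finite of finite exponent. Given a geometric action on $X\bowtie Y$, the subgroup can be chosen so that $\partial_lX$ is connected exactly when $aq=1$, and $\partial^uY$ is connected exactly when $bq=1$.
\end{Theorem}

If $aq=1$ or $bq=1$, then $L$ is finite and $\Lambda\rtimes\Z$ is an ascending HNN extension of a finitely generated nilpotent group. Up to finite index, these are the groups described in \cite{CL}. In the remaining case, Theorem \ref{thm:A} says that the nilpotent part and the lamps virtually do not interact. It does not list the cross-wired lamplighters themselves, but it shows that all of them occur, in combination with every $(\Lambda,\phi)$.

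Our second result concerns the spaces. By \cite[Theorem B]{CL}, after passing to a finite-index subgroup one may take the factors to be the following spaces of \cite{CCMT}.

\begin{Def}[Millefeuille space, period, dilation]
Let $M=N\rtimes_\delta\R$, where $N$ is a simply connected nilpotent Lie group, possibly trivial, and $\delta_u\in\Aut(N)$ is expanding for $u>0$. Give $M$ a left-invariant metric of negative curvature. We choose the $\R$-factor orthogonal to $N$ and of unit speed, so that the height is $h(n,u)=u$. Let $T_k$, $k\geq 1$, be the $(k+1)$-regular tree with edges of length $\ell$ and a height function. The \textit{millefeuille space} $Z=M[k]$ consists of the pairs in $M\times T_k$ of equal height. We exclude the case where $N$ is trivial and $k=1$, in which $Z$ is a line.

A number $s>0$ is a \textit{period} of $Z$ if $k=1$ or $s\in\ell\Z$, and we then put $\br_Z(s)=k^{s/\ell}$. A \textit{dilation of height $s$} is an automorphism $\phi$ of $N$ for which $(n,u)\mapsto(\phi(n),u+s)$ is an isometry of $M$.
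\end{Def}

\begin{Theorem}\label{thm:B}
Let $Z=M_1[k_1]$ and $W=M_2[k_2]$ be millefeuille spaces, with $M_i=N_i\rtimes\R$. Some group acts geometrically on $Z\bowtie W$ if and only if there are a common period $s$, dilations $\phi_i\in\Aut(N_i)$ of height $s$, and a rational form $\n$ of $\Lie(N_1\times N_2)$ such that
\begin{enumerate}
\item $\phi=(\phi_1,\phi_2\inv)$ restricts to a horocyclic automorphism of $\n$;
\item $\br_Z(s)\det(x-\phi)$ has integer coefficients and constant term $\pm\br_W(s)$.
\end{enumerate}
In that case $(\Lambda\times\bigoplus_\Z\Z/q\Z)\rtimes\Z$ acts geometrically on $Z\bowtie W$, for $q=\br_Z(s)/a(\phi)$ and some $\Lambda$ with Malcev Lie algebra $\n$.
\end{Theorem}

In particular, every group acting geometrically on a horocyclic product is quasi-isometric to a nilpotent-by-cyclic group of this form. Both theorems rest on the following algebraic statement. We write $H^m$ for the subgroup generated by the $m$-th powers in $H$.

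\begin{Theorem}\label{thm:C}
Let $(A,B)$ be a confining pair for an automorphism of $H$. There is an $m\ge1$ such that every torsion element of $H^m$ lies in $A\cap B$.
\end{Theorem}

Question 1 of \cite{CL} asks whether a discrete group can act geometrically on $Z\bowtie W$ when $N_1\ne1$ and $k_1,k_2\ge2$. Theorem \ref{thm:B} says exactly when this happens. Here are some special cases. We write $\Ha^2_\lambda=\R\rtimes_{\lambda^u}\R$, and in Parts 2--4 all edges have length one.

\begin{Corollary}\label{cor:D}
Let $m,n\ge2$ be integers and let $\lambda,\mu>1$.
\begin{enumerate}
\item If $k_1,k_2$ are coprime, every group acting geometrically on $M_1[k_1]\bowtie M_2[k_2]$ is virtually $\Lambda\rtimes_\phi\Z$, with $(\Lambda,\phi)$ as in Theorem \ref{thm:A}.
\item $\Ha^2_\lambda[m]\bowtie T_n$ admits a geometric action if and only if $\lambda=n/m$.
\item $\Ha^2_\lambda[m]\bowtie\Ha^2_\mu[n]$ admits a geometric action if and only if $m\lambda=n\mu$ and $(m\lambda)^s+(m/\mu)^s\in\Z$ for some integer $s\ge1$.
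\item Let $M=N\rtimes_\delta\R$, where $\delta_u=\operatorname{diag}((3/2)^u,2^u,3^u)$ in a basis $e_1,e_2,e_3$ of $\Lie(N)$. Then $M[2]\bowtie T_{18}$ admits a geometric action if $N=\R^3$, and admits none if $N$ is the Heisenberg group with $[e_1,e_2]=e_3$.
\end{enumerate}
\end{Corollary}

The obstruction in Part 4 is $2$-adic. It cannot be seen from the eigenvalues and branching numbers alone.

\medskip
\noindent\textbf{Proof outline.} A group acting geometrically on $Z\bowtie W$ is virtually $H\rtimes\Z$, where $H$ preserves heights. Point stabilizers in the two trees form a confining pair in $H$. The group $H$ also acts affinely on $N_1\times N_2$, with locally finite kernel $L$ and virtually nilpotent image of finite rank. Theorem \ref{thm:C} produces a normal subgroup $\Lambda$ which meets $L$ trivially and has a quotient of finite exponent. Then $\Lambda\times L$ has finite index in $H$. The conditions at finite places, and the integers $a$ and $b$, come from the adelic closure of $\Lambda$.

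To prove Theorem \ref{thm:C}, we complete a suitable subgroup of $H$ to a locally compact group $C\rtimes K$, with $K$ compact and $C$ a contraction group. Since $H$ is locally virtually nilpotent, $C$ turns out to have no finite quotients. A theorem of Gl\"ockner and Willis then shows that $C$ is a product of unipotent $p$-adic groups.

For the converse we build the trees from a confining pair. We pass to finite extensions by describing, in terms of the group alone, which subsets have bounded orbits in each factor.

\subsection{Earlier work}

Caplinger \cite[Section 5]{Cap} gave a partial answer to Question 1 of \cite{CL}, namely a group $\Z[1/p]^2\rtimes\Z$ acting on a product of two non-degenerate millefeuille spaces. He also showed that, for actions not exchanging the factors, $G$ has virtually cyclic abelianization and the two factors are its maximal hyperbolic structures. Lemma \ref{lem:bounded} is an elementary statement in the same spirit. Deng--Ni \cite{DN} showed that no finitely generated group is even quasi-isometric to $Z\bowtie W$ when the factors have different growth exponents, and they leave the existence of actions at equal exponents open. For coprime $m<n$, the group in Corollary \ref{cor:D}(2) is $\Z[1/mn]\rtimes_{n/m}\Z$. Realizing such groups as lattices in products of real and $p$-adic groups is classical; see \cite[Section 5.C]{CH}.

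Le Boudec \cite{LB} proved that a group sharing a cocompact envelope with a finitely generated solvable group of finite rank is virtually of that kind, provided it has no infinite locally finite normal subgroup. His examples, such as $\Z^2\times(F\wr\Z)$, show that the proviso is needed. For horocyclic products, Theorem \ref{thm:A} describes the groups in which such a normal subgroup is present.

\subsection{Overview of the paper}

Section \ref{sec:models} extracts a confining pair from a geometric action. Section \ref{sec:torsion} proves Theorem \ref{thm:C}, and Section \ref{sec:adelic} treats confining pairs in torsion-free nilpotent groups. These two sections use no geometry. Section \ref{sec:B} proves Theorem \ref{thm:B} and Corollary \ref{cor:D}, and Section \ref{sec:A} proves Theorem \ref{thm:A}.

\section{Millefeuille spaces and their isometries}\label{sec:models}

In this section we recall what we need from \cite{CL} and translate it into algebra.

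\subsection{Product maps}

An isometry of $X$ fixing $\infty_X$ changes all heights by the same amount. A \textit{product map} of $X\bowtie Y$ is a pair of isometries of $X$ and $Y$ which fix $\infty_X,\infty_Y$ and have opposite height changes. We write $h(g)$ for the height change in $X$. The assumptions on $\nu$ and \cite[Lemma 2.2.3]{CL} give
\begin{equation}\label{eq:dist}
\tfrac12(d_X+d_Y)\le d_{\bowtie}\le\tfrac32(d_X+d_Y).
\end{equation}
Thus $X\bowtie Y$ is a proper length space, and a group acting geometrically on it is finitely generated. Let $d'_X$ be the length metric on $X$ induced by $\nu(d_X(x,x'),|h_X(x)-h_X(x')|)$, and define $d_Y'$ symmetrically.

\begin{thm}[Caplinger--Levitin \cite{CL}]\label{thm:CL}
\leavevmode
\begin{enumerate}
\item \textup{(Theorem C.)} A subgroup of index at most two in $\Isom(X\bowtie Y)$ consists of pairs of isometries of $d_X'$ and $d_Y'$ which fix $\infty_X,\infty_Y$ and change heights by opposite constants.
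\item \textup{(Theorem B, Lemma 6.2.4, Section 7.)} If $G$ acts geometrically on $X\bowtie Y$, then a finite-index subgroup acts geometrically by product maps on some $M_1[k_1]\bowtie M_2[k_2]$. Here $k_1=1$ exactly when $\partial_lX$ is connected, and $k_2=1$ exactly when $\partial^uY$ is connected.
\item \textup{(Lemma 6.2.3.)} If $G$ acts geometrically by product maps, then $h(G)$ is discrete.
\item \textup{(Lemma 7.2.1.)} The isometries of $M[k]$ fixing its distinguished boundary point are the pairs of such isometries of $M$ and $T_k$ with equal height changes.
\end{enumerate}
\end{thm}

Theorem \ref{thm:B} concerns a prescribed space, so we must remove the auxiliary metrics from Part 1.

\begin{lemma}\label{lem:product}
The product maps have index at most two in $\Isom(X\bowtie Y)$.
\end{lemma}

\begin{proof}
Let $f$ be an isometry of $d'_X$ changing heights by a constant. Since $d_X/2\le d_X'\le d_X$, the two metrics have the same Lipschitz paths. Let $\gamma$ be such a path, with $d_X$-speed $x$, and put $y=|(h_X\circ\gamma)'|\le x$. Its $d'_X$-speed is $\nu(x,y)$ almost everywhere. For fixed $y$, the function $\nu(\cdot,y)$ is convex, and $\nu(x,y)\ge(x+y)/2>\nu(y,y)$ when $x>y$. It is therefore strictly increasing on $[y,\infty)$. As $f$ preserves $y$ and $\nu(x,y)$, it preserves $x$. So $f$ preserves $d_X$-lengths and is an isometry of $d_X$. The same holds for $Y$, and we apply Theorem \ref{thm:CL}(1).
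\end{proof}

\subsection{Dilations}

Let $\D(s)$ be the set of dilations of height $s\in\R$ of $M=N\rtimes_\delta\R$. The next lemma is standard; compare \cite[Section 3]{Cap}.

\begin{lemma}\label{lem:dilation}
An isometry of $M$ changing all heights by $s$ has the form $(n,u)\mapsto(n_0\phi(n),u+s)$ with $\phi\in\D(s)$. The group $\D(0)$ is compact. The eigenvalues of $\phi\in\D(s)$ have the same moduli as those of $\delta_s$, both on $\Lie(N)$ and on its abelianization.
\end{lemma}

\begin{proof}
The isometry permutes the gradient lines $\{n\}\times\R$ of the height, so it has the form $(f(n),u+s)$. After composing with a left translation of $M$, we may assume $s=0$ and $f(1)=1$. Then $f$ is an isometry of a left-invariant Riemannian metric on $N$ fixing the identity, and hence an automorphism \cite{KLD}. The group $\D(0)$ is closed in the orthogonal group of $\Lie(N)$. Finally, $\phi\in\D(s)$ satisfies $\phi^j\in\delta_s^j\D(0)$ for all $j$. So $\phi$ and $\delta_s$ have equal spectral radii on all exterior powers of $\Lie(N)$ and of its abelianization.
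\end{proof}

\subsection{The confining pair of a geometric action}\label{subsec:setup}

Let $G$ act geometrically by product maps on $Z\bowtie W$, where $Z=M_1[k_1]$ and $W=M_2[k_2]$ have trees $T$ and $T'$. Put $N=N_1\times N_2$. As a topological space,
\[Z\bowtie W=N\times(T\bowtie T'),\]
where $T\bowtie T'$ is the set of pairs of opposite heights. By Theorem \ref{thm:CL}(4) and Lemma \ref{lem:dilation}, $G$ acts diagonally, through isometries of the trees and a homomorphism $\rho:G\to N\rtimes\Aut(N)$.

The group $h(G)$ is discrete, and it is nonzero by cocompactness. Write $h(G)=s\Z$ with $s>0$. Then $s$ is a common period of $Z$ and $W$. Let $H=\ker h$, choose $t$ with $h(t)=s$, and let $\alpha\in\Aut(H)$ be conjugation by $t$. The linear part of $\rho(t)$ is $\phi=(\phi_1,\phi_2\inv)$, for dilations $\phi_i$ of height $s$. On each $N_i$ some nonzero power of $\rho(t)$ is a strict contraction, so $\rho(t)$ has a fixed point. Conjugating the action by an element of $N$, we assume $\rho(t)=\phi$.

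Let $v\in T$ and $w\in T'$ be the points of height $0$ on the axes of $t$. Set $A=\Stab_H(v)$ and $B=\Stab_H(w)$.

\begin{prop}\label{prop:pair}
The pair $(A,B)$ is confining for $\alpha$, with indices $\br_Z(s)$ and $\br_W(s)$. The group $L=H\cap\ker\rho$ is locally finite. The subgroup $\rho(H)\cap N$ has finite index in $\rho(H)$, contains a lattice of $N$, and lies in $\exp\n$ for a $\phi$-invariant rational form $\n$ of $\Lie(N)$.
\end{prop}

\begin{proof}
Let $T(u)$ be the discrete set of points of height $u$ in $T$. The group $H$ acts properly and cocompactly on the level $N\times T(0)\times T'(0)$. Hence it has finitely many orbits on $T(0)$, and the stabilizer $A\cap B$ of a component of the level acts properly and cocompactly on $N$.

The element $t$ shows that $H\backslash T(0)$ and $H\backslash T(ns)$ have the same finite cardinality. For $n\ge0$, moving upward gives a surjection from the first set to the second, which must be a bijection. Any two upward rays merge, so $H$ is transitive on $T(0)$. Therefore $A_1=\Stab_H(tv)$ is transitive on the $\br_Z(s)$ points of $T(0)$ below $tv$, and $[A_1:A]=\br_Z(s)$. For $x\in H$, the upward rays from $v$ and $xv$ merge, so $x$ fixes $t^nv$ for large $n$. Thus $\bigcup A_n=H$. The same arguments apply to $B$.

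For $n\ge0$, the group $\Gamma_n=A_n\cap B_n$ contains $A\cap B$ with finite index, so it acts properly and cocompactly on $N$. In particular $L\cap\Gamma_n$ is finite, and $L$ is locally finite. The linear parts of $\rho(H)$ lie in a compact group, by Lemma \ref{lem:dilation}. Auslander's theorem \cite{Aus} now says that $\rho(\Gamma_n)\cap N$ is a lattice of $N$ and has finite index in $\rho(\Gamma_n)$. So $\Gamma_n$ is finitely generated and virtually nilpotent, and $(A,B)$ is confining.

These lattices are commensurable, so their logarithms span a single rational form $\n$ \cite[Chapter II]{Rag}. Their union $\rho(H)\cap N$ is normalized by $\rho(G)$, so $\n$ is invariant under conjugation by $\rho(G)$. An automorphism of $N$ of finite order which is trivial on the abelianization is trivial. Hence each finite group $\rho(\Gamma_n)/(\rho(\Gamma_n)\cap N)$ embeds in $\GL(\n/[\n,\n])$. By Minkowski's bound on finite rational matrix groups, their orders are bounded. Their increasing union $\rho(H)/(\rho(H)\cap N)$ is therefore finite.
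\end{proof}

\section{Proof of Theorem \ref{thm:C}: confining the torsion}\label{sec:torsion}

Fix a confining pair $(A,B)$ for $\alpha\in\Aut(H)$. The groups $A_n\cap B_n$, $n\geq0$, exhaust $H$ and contain $A\cap B$ with finite index. So all their subgroups are finitely generated and virtually nilpotent, and $H$ is locally virtually nilpotent. The proof has four steps:
\begin{enumerate}
\item Establish finiteness properties of all $\alpha$-invariant subgroups.
\item Complete one such subgroup to a semidirect product $C\rtimes K$.
\item Show that $C$ has no finite quotients.
\item Locate the torsion, using the structure of contraction groups.
\end{enumerate}

\subsection{Step 1: Digit expansions}

Call a subgroup $J\subset H$ \textit{invariant} if $\alpha(J)=J$. For such a subgroup put $J_n=J\cap A_n$ and $\iota(J)=[J_0:J_{-1}]$. If $J'\subset J$ are invariant, then $\iota(J')\le\iota(J)$, with equality exactly when $J'_0$ contains a transversal for $J_0/J_{-1}$. The expansion used below is familiar from contracting self-similar groups \cite{Nek}.

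\begin{lemma}\label{lem:digits}
Let $J$ be invariant.
\begin{enumerate}
\item There is a finite set $S\subset J_0$ such that $\bigcup_{n\ge0}\alpha^{-n}(S)$ generates $J_0$. In particular $J\rtimes_\alpha\Z$ is finitely generated.
\item If $J'$ is an invariant normal subgroup of $J$, $J/J'$ is torsion and $\iota(J')=\iota(J)$, then $J/J'$ is finite.
\item $H=AB_R$ for some $R\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a transversal $F$ for $J_0/J_{-1}$ and $R\ge0$ with $F\subset B_R$. Let $\Gamma=J_0\cap B_R$, which is finitely generated and virtually nilpotent. Given $x=x_0\in J_0$, define $f_i\in F$ and $x_{i+1}\in J_0$ by $x_i=f_i\alpha\inv(x_{i+1})$. Then
\begin{equation}\label{eq:digits}
x=f_0\,\alpha\inv(f_1)\cdots\alpha^{-(n-1)}(f_{n-1})\,\alpha^{-n}(x_n).
\end{equation}
If $x_i\in B_r$ with $r\ge R$, then $x_{i+1}=\alpha(f_i\inv x_i)\in B_{r-1}$. So $x_n\in\Gamma$ for all large $n$. Part 1 follows, with $S$ a finite generating set of $\Gamma$.

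For Part 2, take $F\subset J'$. A finite subset of $J$ can be moved into $J_0$ by a power of $\alpha$. By \eqref{eq:digits} it then lies in $J'\alpha^{-n}(\Gamma)$ for large $n$. So its image in $J/J'$ has at most $|\Gamma J'/J'|$ elements. This bound is finite, since a finitely generated virtually nilpotent torsion group is finite.

For Part 3, take $J=H$ and apply $\alpha^n$ to \eqref{eq:digits}. This gives $A_n\subset B_RA$ for all $n\geq 0$. Hence $H=B_RA$, and we take inverses.
\end{proof}

\begin{cor}\label{cor:indices}
The indices of $\alpha$ do not depend on the confining pair. If $A\cap B$ is finite they are equal, and their common value is $1$ exactly when $H$ is finite.
\end{cor}

\begin{proof}
Let $(A',B')$ be another confining pair. Lemma \ref{lem:digits}(1), applied to both pairs, gives $A'_{-c}\subset A\subset A'_c$ for some $c$. Computing $[A_1:A'_{-c}]$ through $A$ and through $A'_{1-c}$ gives $[A_1:A]=[A'_1:A']$. The same holds for $B$.

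Suppose $A\cap B$ is finite. Replacing $B$ by $B_R$, we may assume $H=AB$. Then $[A_1:A]=[A_1\cap B:A\cap B]$ and $[B_1:B]=[A\cap B_1:A\cap B]$. These agree because $A_1\cap B=\alpha(A\cap B_1)$. If both are $1$, then $H=A\cap B$ is finite. The converse is clear.
\end{proof}

\subsection{Step 2: A completion that splits}

Among the invariant normal subgroups of $H$ whose quotient has finite exponent, choose $J$ with $\iota(J)$ minimal. Every $J^m$ is another such subgroup. So $\iota(J^m)=\iota(J)$, and $J/J^m$ is finite by Lemma \ref{lem:digits}(2).

Apply Lemma \ref{lem:digits}(1) to $J^m$. The resulting finite set lies in $(J_c)^m$ for some $c=c(m)\ge0$, and $\alpha\inv$ maps $(J_c)^m$ into itself. Hence $J^m\cap J_0\subset(J_c)^m$, or equivalently
\begin{equation}\label{eq:powers}
J^m\cap J_{-c}\subset(J_0)^m.
\end{equation}
In particular $(J_0)^m$ has finite index in $J_0$.

Let $U_n$ be the profinite completion of $J_n$. Since $J_{n-1}$ has finite index in $J_n$, the group $U_{n-1}$ is an open subgroup of $U_n$. So $E=\bigcup_nU_n$ is a totally disconnected locally compact group. The natural map $J\to E$, which need not be injective, has dense image, and the preimage of $U_n$ is $J_n$. The automorphism $\alpha$ extends to $E$, with $\alpha(U_n)=U_{n+1}$. We use a bar for the closure of the image in $E$. The groups $\overline{(J_0)^m}$ are open and form a neighborhood basis of the identity. Set
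\[E_m=\overline{J^m},\qquad C=\bigcap_{m\geq 1}E_m,\qquad K=\bigcap_{n\in\Z}U_n,\qquad C_n=C\cap U_n,\qquad K_m=K\cap E_m.\]
Each $E_m$ is open, normal and of finite index. Every open finite-index subgroup of $E$ contains some $E_m$, and hence contains $C$. The groups $C$, $K$ and $K_m$ are $\alpha$-invariant.

The following is a version of a decomposition due to Reid \cite{Reid}, for open self-embeddings of profinite groups.

\begin{lemma}\label{lem:CK}
We have $E=C\rtimes K$ as topological groups. The $C_n$ form a neighborhood basis of the identity in $C$, and the $K_m$ form one in $K$. In particular $\alpha^{-n}(x)\to1$ as $n\to\infty$, for every $x\in C$.
\end{lemma}

\begin{proof}
Since $U_{-c}$ is open and closed, \eqref{eq:powers} gives $E_m\cap U_{-c}\subset\overline{(J_0)^m}$. Intersecting over $m$ gives $C\cap K=1$. The statements about neighborhood bases follow by compactness.

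For $n\geq 0$, the indices $[J_0:J_{-n}]$ and $[J^m\cap J_0:J^m\cap J_{-n}]$ both equal $\iota(J)^n$. Hence $U_0=(E_m\cap U_0)U_{-n}$. For $x\in U_0$, the compact sets $E_m\cap xU_{-n}$ are therefore nonempty, and they form a directed family. Their intersection $C\cap xK$ is nonempty. Thus $U_0=C_0K$, and applying $\alpha$ gives $U_n=C_nK$ for all $n$. Multiplication $C_n\times K\to U_n$ is a continuous bijection of compact spaces, so it is a homeomorphism.
\end{proof}

\subsection{Step 3: The contraction group has no finite quotients}

\begin{lemma}\label{lem:noquotient}
There is no continuous surjection from $C$ to a finite simple group.
\end{lemma}

\begin{proof}
Suppose $\pi:C\to F$ is such a surjection. Note that $K$ normalizes every $C_n$.

\textbf{Case I: $F$ is nonabelian.} After composing with a power of $\alpha$, we have $\pi(C_0)=F$. Choose $r\ge1$ so that $C_{-r}$ lies in the normal core of $C_{-1}$ in $C_0$. Then for $n\ge r$, all $C_n$-conjugates of $C_0$ lie in $C_{n-1}$. Let
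\[K'=\{k\in K\mid\pi(kxk\inv)=\pi(x)\text{ for all }x\in C_r\}.\]
This is a subgroup, and it is open in $K$ because $C_r$ is compact.

Fix $k\in K'$ and define $\theta:C\to F\times F$ by $\theta(x)=(\pi(x),\pi(kxk\inv))$. Both $\theta(C_0)$ and $\theta(C_r)$ equal the diagonal $\Delta$. Suppose $n>r$ and $\theta(C_{n-1})=\Delta$. By the choice of $r$, the group $\theta(C_n)$ normalizes $\Delta$. Since $F$ has trivial center, $\Delta$ is its own normalizer, so $\theta(C_n)=\Delta$. By induction $\theta(C)=\Delta$.

Thus $\pi$ is $K'$-invariant, and $xk\mapsto\pi(x)$ is a continuous homomorphism $C\rtimes K'\to F$. Its kernel is an open finite-index subgroup of $E$ not containing $C$, a contradiction.

\textbf{Case II: $F=\Z/p\Z$.} Let $V$ be the quotient of $C$ by the closure of $[C,C]C^p$. It is a nonzero elementary abelian $p$-group, on which $\alpha$ and $K$ act. The images $V_n$ of the $C_n$ are compact, open and $K$-invariant. They exhaust $V$ and form a neighborhood basis of $0$. The group $V_0$ is infinite, for otherwise $V_n=0$ for some $n$, and hence for all $n$.

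Choose $m$ so that $K_m$ acts trivially on the finite group $V_0/V_{-1}$. Being $\alpha$-invariant, $K_m$ acts trivially on every $V_n/V_{n-1}$, and so acts on each $V_0/V_{-n}$ through a $p$-group. If $K'$ is the kernel of its action on $V_0$, then
\[Q=V_0\rtimes(K_m/K')\]
is a pro-$p$ group. It is a continuous quotient of the open subgroup $U=C_0K_m$ of $U_0$.

The group $U$ contains $\overline{(J_0)^e}$ for some $e$, so the closure of $U^p$ contains the open subgroup $\overline{(J_0)^{ep}}$. The Frattini subgroup of $Q$ is therefore open. The preimage of $U$ in $J_0$ has dense image in $Q$, so finitely many of its elements generate $Q$ topologically. These elements generate a virtually nilpotent subgroup of $H$. Thus $Q$ is a topologically finitely generated, virtually nilpotent pro-$p$ group, and all its closed subgroups are topologically finitely generated. This is false for the infinite elementary abelian group $V_0$.
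\end{proof}

\subsection{Step 4: Locating the torsion}

An automorphism is \textit{contractive} if its positive powers converge pointwise to the trivial map.

\begin{thm}[Gl\"ockner--Willis \cite{GW}, Wang \cite{Wang}]\label{thm:GW}
Let $C$ be a totally disconnected locally compact group with a contractive automorphism. Its torsion elements form a closed subgroup $\operatorname{tor}(C)$, and
\[C=\operatorname{tor}(C)\times P_1\times\dots\times P_r\]
as topological groups, where the $P_i$ are the groups of points of unipotent algebraic groups over $\Q_{p_i}$, for distinct primes $p_i$. The group $\operatorname{tor}(C)$ has a finite subnormal series of closed invariant subgroups whose factors have the form $\bigoplus_{n<0}F\times\prod_{n\ge0}F$, with $F$ finite and simple.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:CK}, Theorem \ref{thm:GW} applies to $C$. If $\operatorname{tor}(C)$ were nontrivial, a coordinate of its top factor would give a finite simple quotient of $C$. So Lemma \ref{lem:noquotient} gives $C=P_1\times\dots\times P_r$, which is torsion-free.

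Continuous automorphisms of $C$ preserve each $P_i$ and are linear in exponential coordinates. So conjugation gives a continuous homomorphism $K\to\prod_i\GL(\Lie P_i)$ whose kernel centralizes $C$. The target has a torsion-free open subgroup, so we can choose $m$ such that $K_m$ has torsion-free image.

Let $xk\in E_m=C\rtimes K_m$ have finite order. Then $k$ has finite order, so it centralizes $C$. Hence $x$ has finite order, and $x=1$. It follows that every torsion element of $J^m$ maps into $K\subset U_0$, and so lies in $J_0\subset A$.

Since $H/J^m$ has finite exponent, there is an $m_1$ such that the torsion elements of $H^{m_1}$ lie in $A$. Applying this to $\alpha\inv$ and $(B,A)$ gives an $m_2$ such that those of $H^{m_2}$ lie in $B$. The integer $m_1m_2$ has the required property.
\end{proof}

\section{Confining pairs in torsion-free nilpotent groups}\label{sec:adelic}

Let $\n$ be a nilpotent rational Lie algebra. Write $N(\Q)$, $N(\R)$ and $\mathcal N$ for the points of the associated unipotent group over $\Q$, $\R$ and the finite adeles. Call a subgroup of $N(\Q)$ \textit{full} if it contains a lattice of $N(\R)$. Every torsion-free nilpotent group of finite rank is a full subgroup of its rational Malcev completion.

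We use strong approximation and the congruence subgroup property for unipotent groups \cite{PR,Seg}. They say that $N(\Q)$ is dense in $\mathcal N$, and that the lattices contained in $N(\Q)$ are exactly its intersections with compact open subgroups of $\mathcal N$. It follows that taking closures is a bijection from full subgroups of $N(\Q)$ to open subgroups of $\mathcal N$. This bijection preserves inclusions, finite intersections and indices, and it matches finitely generated groups with compact ones. It also follows that every compact subset of $\mathcal N$ lies in a compact open subgroup.

\begin{prop}\label{prop:adelic}
Let $\phi\in\Aut(\n)$ and let $\Lambda\subset N(\Q)$ be full, with $\phi(\Lambda)=\Lambda$. The following are equivalent.
\begin{enumerate}
\item $\phi|_\Lambda$ has a confining pair.
\item $\Lambda\rtimes_\phi\Z$ is finitely generated, and $[\n_p^+,\n_p^-]=0$ for every prime $p$.
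\end{enumerate}
When they hold, the indices are $a(\phi)$ and $b(\phi)$.
\end{prop}

\begin{proof}
The spaces $\n_p^\pm$ and $\n_p^0$ are subalgebras, $\n_p^0$ normalizes $\n_p^\pm$, and $\n_p^\pm=0$ for almost all $p$. Let $P^+,P^0,P^-$ be the corresponding closed subgroups of $\mathcal N$. Then $\phi$ contracts $P^-$ and $\phi\inv$ contracts $P^+$, uniformly on compact sets. Every compact subset of $P^0$ has relatively compact $\langle\phi\rangle$-orbit. Indeed, a $p$-adic matrix with unit eigenvalues generates a bounded group, and $\phi$ preserves the $\Z_p$-span of a fixed basis of $\n$ for almost all $p$.

The closure $\bar\Lambda$ is open and invariant, so it contains $P^+$ and $P^-$. If these two groups commute, then
\begin{equation}\label{eq:adelic}
\mathcal N=(P^+\times P^-)\rtimes P^0\quad\text{and}\quad\bar\Lambda=(P^+\times P^-)\rtimes O,\quad\text{where }O=\bar\Lambda\cap P^0.
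\end{equation}

Assume (1), and let $(A,B)$ be a confining pair. Finite generation is Lemma \ref{lem:digits}(1). Some $A_n\cap B_n$ contains a lattice, so $A$ and $B$ are full. Thus $\bar A,\bar B$ are open, $\bar A\cap\bar B$ is compact, and $\bar\Lambda=\bigcup\bar A_n=\bigcup\bar B_n$. If $x\in P^-$, then $\phi^n(x)\in\bar A$ for large $n$, so $x\in\bar A$. Hence $P^-\subset\bar A$, and likewise $P^+\subset\bar B$.

Let $y\in P^+$, and choose $n\geq 0$ with $y\in\bar A_n$. The divisible group $yP^-y\inv\subset\bar A_n$ acts trivially on the finite set $\bar A_n/\bar A$, so it lies in $\bar A$. Therefore $[x,y]\in\bar A$ for all $x\in P^-$, and symmetrically $[x,y]\in\bar B$. In exponential coordinates, the group commutator is thus a bounded polynomial map on $\n_p^-\times\n_p^+$. It must be constant, so $P^+$ and $P^-$ commute. This proves (2).

We next compute the indices. The orbit of $x\in O$ is relatively compact, so it lies in some $\bar A_n$. In particular $\phi^n(x)\in\bar A_n$, and $x\in\bar A$. By \eqref{eq:adelic} we get $\bar A=VP^-O$, where $V=\bar A\cap P^+$. The group $V$ is open in $P^+$, and it is compact because it lies in $\bar A\cap\bar B$. So
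\[[A_1:A]=[\phi(V):V]=\prod_{p<\infty}\big|\det(\phi|_{\n_p^+})\big|_p=\prod_{p<\infty}\prod_\lambda\max(1,|\lambda|_p),\]
where $\lambda$ runs over the eigenvalues of $\phi$ with multiplicity. By Gauss's lemma, the inner product is the largest $p$-adic absolute value of a coefficient of $\det(x-\phi)$. The whole product is therefore $a(\phi)$, as in Yuzvinskii's entropy formula. In the same way, $[B_1:B]=a(\phi\inv)=b(\phi)$.

Assume (2). Then \eqref{eq:adelic} holds, and $\Lambda$ is generated by the $\langle\phi\rangle$-orbit of a finite set. Projecting to $P^0$ shows that $O$ is topologically generated by a relatively compact set, so $O$ is compact. Choose compact identity neighborhoods $\Omega^\pm\subset P^\pm$ invariant under conjugation by $O$. Let $V^\pm$ be the group generated by the relatively compact set $\bigcup_{n\ge0}\phi^{\mp n}(\Omega^\pm)$. It is compact and open in $P^\pm$, normalized by $O$, and mapped into itself by $\phi^{\mp1}$. The open subgroups $V^+P^-O$ and $P^+V^-O$ have compact intersection, and their intersections with $N(\Q)$ form a confining pair in $\Lambda$.
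\end{proof}

\section{Proof of Theorem \ref{thm:B}: splitting and constructing actions}\label{sec:B}

\subsection{Step 1: Splitting a geometric action}

\begin{prop}\label{prop:split}
In the setting of Subsection \ref{subsec:setup}, there is an $\alpha$-invariant subgroup $\Lambda\subset H$ such that $\Lambda L=\Lambda\times L$ has finite index in $H$. The map $\rho$ identifies $(\Lambda,\alpha|_\Lambda)$ with a full subgroup of $\exp\n$ and its automorphism $\phi$. The pairs $(\Lambda,\phi)$ and $(L,\alpha|_L)$ satisfy Conditions 1 and 2 of Theorem \ref{thm:A}, and
\begin{equation}\label{eq:branch}
\br_Z(s)=aq,\qquad\br_W(s)=bq.
\end{equation}
\end{prop}

\begin{proof}
Take $m$ as in Theorem \ref{thm:C}. The locally finite group $H^m\cap L$ lies in $A\cap B$, so it is finitely generated, and hence finite. It is normal in $H$, so its centralizer has finite index. By Proposition \ref{prop:pair}, so does $H\cap\rho\inv(N)$. After replacing $m$ by a multiple, the group $J=H^m$ satisfies $\rho(J)\subset N$, and $J\cap L$ is finite and central in $J$. So $J$ is nilpotent, with torsion subgroup $J\cap L$. Let $e=|J\cap L|$.

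By a lemma of Malcev and Blackburn \cite[Chapter 6]{Seg}, there is an $m'$, depending only on $e$ and the nilpotency class, such that every element of $\Lambda=J^{m'}$ is an $e$-th power in $J$. A torsion element of $\Lambda$ is then the $e$-th power of a torsion element of $J$, so it is trivial. Thus $\Lambda\cap L=1$. Both subgroups are normal in $H$, so they commute.

The quotient $H/\Lambda L=\rho(H)/\rho(\Lambda)$ has finite exponent. A subgroup of $\exp\n$ has a finite normal series with factors embedding in $\Q$, so its quotients of finite exponent are finite. Since $\rho(H)$ is virtually such a subgroup, $\Lambda\times L$ has finite index in $H$, and $\rho(\Lambda)$ is full.

Intersecting $(A,B)$ with $\Lambda$ and with $L$ gives confining pairs in these groups. In $L$ the intersection of the pair is finitely generated and locally finite, so $\alpha|_L$ is a cross-wired shift. Let $q$ be its degree. Proposition \ref{prop:adelic} gives the finite generation of $\Lambda\rtimes\Z$ and the conditions at the primes. The conditions at infinity hold because $\n_\infty^+=\Lie(N_1)$ and $\n_\infty^-=\Lie(N_2)$.

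The product of the two confining pairs is a confining pair in $\Lambda\times L$, with indices $aq$ and $bq$. The finite-index subgroup $(\Lambda\times L)\rtimes\langle t\rangle$ still acts geometrically, so Proposition \ref{prop:pair} gives another, with indices $\br_Z(s)$ and $\br_W(s)$. Now \eqref{eq:branch} follows from Corollary \ref{cor:indices}.
\end{proof}

\subsection{Step 2: Constructing a geometric action}

\begin{prop}\label{prop:realize}
Let $(\Lambda,\phi)$ and $(L,\psi)$ satisfy Conditions 1 and 2 of Theorem \ref{thm:A}. Let $Z=M_1[k_1]$ and $W=M_2[k_2]$ have a common period $s$ satisfying \eqref{eq:branch}. Suppose that the real Malcev completion of $\Lambda$ is $N=N_1\times N_2$, and that $\phi=(\phi_1,\phi_2\inv)$ for dilations $\phi_i$ of height $s$. If $L$ is abelian, or if both trees have edge length $s$, then $G=(\Lambda\times L)\rtimes\Z$ acts geometrically on $Z\bowtie W$ by product maps.
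\end{prop}

\begin{proof}
Write $H=\Lambda\times L$ and $\alpha=(\phi,\psi)$, and let $t$ generate $\Z$. Let $(A,B)$ be the product of a confining pair in $\Lambda$, given by Proposition \ref{prop:adelic}, with one in $L$ having finite intersection. Its indices are $aq$ and $bq$. Each $A_n\cap B_n$ with $n\geq0$ is the product of a lattice of $N$ and a finite group.

Let $r=s/\ell_1$, where $\ell_1$ is the edge length of the tree $T$ of $Z$. If $k_1=1$ we may take $r=1$. Then $[A_1:A]=k_1^r$, and there is a chain
\[A=A_{(0)}\subset A_{(1)}\subset\dots\subset A_{(r)}=A_1\]
with all indices equal to $k_1$. This is trivial if $r=1$. Otherwise $H$ is nilpotent, so the quotient of $A_1$ by the normal core of $A$ is a product of finite $p$-groups, and we choose the chain in each of them. Extend the chain by $A_{(j+r)}=\alpha(A_{(j)})$.

Form the graph with vertices $\bigsqcup_jH/A_{(j)}$, in which $xA_{(j)}$ is joined to the vertex $xA_{(j+1)}$ above it. It is connected because the $A_{(j)}$ exhaust $H$. Every vertex has one neighbor above and $k_1$ below, so we may identify the graph with $T$. The group $H$ acts on it by left multiplication, and $t\cdot xA_{(j)}=\alpha(x)A_{(j+r)}$ extends this to an action of $G$ in which $t$ raises heights by $s$. In the same way, $B$ gives an action on the tree $T'$ of $W$ in which $t$ lowers heights by $s$.

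Let $H$ act on $M_i$ by left translation, through its projection to $N_i$. Let $t$ act on $M_1$ by $(n,u)\mapsto(\phi_1(n),u+s)$ and on $M_2$ by $(n,u)\mapsto(\phi_2\inv(n),u-s)$. Together these define an action of $G$ by product maps on $Z\bowtie W=N\times(T\bowtie T')$.

The space $T\bowtie T'$ is a locally finite graph. The $H$-orbits on one of its levels form a set of double cosets $A_{(i)}\backslash H/B_{(j)}$. This set is finite by Lemma \ref{lem:digits}(3), since $A_{(i)}$ and $B_{(j)}$ are commensurable with $A$ and $B_R$. So $G$ acts cocompactly on the graph. A point stabilizer $xA_{(i)}x\inv\cap yB_{(j)}y\inv$ has finite index in $A_n\cap B_n$ for large $n$, so it acts properly and cocompactly on $N$. The action on $N\times(T\bowtie T')$ is therefore proper and cocompact.
\end{proof}

\subsection{Step 3: The existence criterion and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:B}]
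If a group acts geometrically on $Z\bowtie W$, then a subgroup of index at most two acts by product maps, by Lemma \ref{lem:product}. Proposition \ref{prop:split} gives Condition 1, and \eqref{eq:branch} gives Condition 2.

Conversely, Condition 2 says that \eqref{eq:branch} holds for an integer $q\ge1$. Let $\Lambda$ be generated by the $\langle\phi\rangle$-orbit of a lattice contained in $\exp\n$, and let $\psi$ be the shift of $L=\bigoplus_\Z\Z/q\Z$. Proposition \ref{prop:realize} provides the action.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
For Part 1, apply Lemma \ref{lem:product} and Proposition \ref{prop:split}. By \eqref{eq:branch}, $q$ divides a power of $k_1$ and a power of $k_2$. So $q=1$, and $L$ is finite.

In the other parts the periods are the positive integers. The dilations of height $s$ of $\Ha^2_\lambda$ are $\pm\lambda^s$. In Part 2, the criterion of Theorem \ref{thm:B} therefore reads $m^s\lambda^s=n^s$.

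In Part 3 we have $\phi=\operatorname{diag}(\pm\lambda^s,\pm\mu^{-s})$. Its eigenvalues are distinct, so it preserves a rational form as soon as its characteristic polynomial is rational. The criterion thus says that $m^s\operatorname{tr}\phi\in\Z$ and $m^s|\det\phi|=n^s$. If this holds for $(s,\phi)$, then it holds for $(2s,\phi^2)$, since $\operatorname{tr}\phi^2=(\operatorname{tr}\phi)^2-2\det\phi$. So both signs may be taken positive, which gives the stated condition.

In Part 4, for $N=\R^3$ take $s=1$ and $\phi=\delta_1$. The polynomial in Theorem \ref{thm:B} is $(2x-3)(x-2)(x-3)$, with constant term $-18$. Now let $N$ be the Heisenberg group, and let $\phi$ be a dilation of height $s$ preserving a rational form $\n$. By Lemma \ref{lem:dilation}, its eigenvalues have the distinct moduli $(3/2)^s,2^s,3^s$, and the first two occur on the abelianization. The eigenvalues are therefore real, and so rational. Eigenvectors in $\n$ for the first two do not commute. One lies in $\n_2^+$ and the other in $\n_2^-$, so $\phi$ is not horocyclic.
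\end{proof}

\section{Proof of Theorem \ref{thm:A}: passing to finite extensions}\label{sec:A}

Section \ref{sec:B} produces actions of the groups $(\Lambda\times L)\rtimes\Z$. It remains to show that a group containing one of them with finite index also acts, possibly on a different horocyclic product.

\subsection{Step 1: The group determines the factors}

Let $G$ act geometrically by product maps on a product $Z\bowtie W$ of millefeuille spaces, with $h(G)=s\Z$. Fix $o=(z_0,w_0)$ of height $0$. Call $\Sigma\subset G$ \textit{$Z$-bounded} if $\Sigma z_0$ is bounded, and use the same term for other spaces on which $G$ acts. Write $S^*$ for the monoid generated by $S\subset G$.

\begin{lemma}\label{lem:bounded}
A set $\Sigma\subset G$ is $Z$-bounded if and only if $h(\Sigma)$ is bounded and $\Sigma\subset S^*(S^*)\inv$ for a finite set $S$ on which $h<0$. The same holds for $W$, with $h>0$.
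\end{lemma}

\begin{proof}
Let $S$ be such a set, let $x=s_1\cdots s_n$ with $s_i\in S$, and put $z_i=s_1\cdots s_iz_0$. The distances $d(z_{i-1},z_i)$ are bounded in terms of $S$, and $z_i$ has height at most $-is$. By the $\CAT(-\kappa)$ inequality, the upward vertical rays from $z_{i-1}$ and $z_i$ cross height $0$ at distance $O(e^{-is\sqrt\kappa})$ from each other. Summing, the upward ray from $xz_0$ crosses height $0$ within a constant $c=c(S)$ of $z_0$. Suppose $g=xy\inv$ with $x,y\in S^*$. Since $xz_0=gyz_0$, the same ray crosses height $h(g)$ within $c$ of $gz_0$. So $d(z_0,gz_0)\le2c+|h(g)|$.

Conversely, suppose $d(z_0,gz_0)\le R$, so that $|h(g)|\le R$. Let $\zeta,\omega,\omega'$ be vertical lines through $z_0,w_0,gw_0$, parameterized by height. For $u\ge0$ put
\[\gamma(u)=(\zeta(-u),\omega(u)),\qquad\gamma'(u)=(\zeta(-u),\omega'(u)).\]
Then $\gamma(0)=o$. By \eqref{eq:dist}, $\gamma'(0)$ is within $3R$ of $go$, and $d(\gamma(u),\gamma'(u))\to0$. Let the orbit $Go$ be $D$-dense, and put $r=R+2D+3$. For large $n$ we can choose sequences $g_0=1,g_1,\dots,g_n$ and $g'_0=g,g'_1,\dots,g'_n=g_n$ such that, for $i\geq1$, the points $g_io$ and $g_i'o$ lie within $D+1$ of $\gamma(ir)$ and $\gamma'(ir)$ respectively. The increments $g_i\inv g_{i+1}$ and $(g_i')\inv g'_{i+1}$ have negative height change, and they move $o$ a distance bounded in terms of $R$ and $D$. So they lie in a finite set $S$ independent of $g$, and $g=g_n(g\inv g_n)\inv\in S^*(S^*)\inv$. The argument for $W$ is symmetric.
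\end{proof}

\subsection{Step 2: Extending the action}

We use two facts from \cite{CCMT}, also recalled in \cite[Section 6.1]{CL}. A locally compact group acting continuously, properly and cocompactly by isometries on a proper $\CAT(-\kappa)$ space, fixing a boundary point, is amenable and hyperbolic. Conversely, every non-elementary amenable hyperbolic locally compact group has such an action on a proper, geodesically complete $\CAT(-\kappa)$ space.

\begin{prop}\label{prop:extend}
Let $G$ act geometrically by product maps on $Z\bowtie W$, and let $\tilde G$ contain $G$ with finite index. Then $\tilde G$ acts geometrically on a horocyclic product.
\end{prop}

\begin{proof}
Passing to the normal core, we assume that $G$ is normal. Take $\Lambda$ and $L$ as in Proposition \ref{prop:split}. A homomorphism $G\to\R$ vanishes on $L$, which is torsion, and on $\Lambda$, because $1$ is not an eigenvalue of $\phi$. So it is a multiple of $h$, as was first shown in \cite{Cap}. Since $h(G)$ is infinite cyclic, conjugation by an element of $\tilde G$ multiplies $h$ by $\pm1$. Let $G^+$ be the subgroup of $\tilde G$ preserving $h$. By Lemma \ref{lem:bounded}, conjugation by $G^+$ preserves the family of $Z$-bounded subsets of $G$ and the family of $W$-bounded subsets. The other elements of $\tilde G$ exchange the two families.

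Induce the action of $G$ on $Z$ to an action of $G^+$ on a product of $[G^+:G]$ copies of $Z$. On each copy, $G$ acts through conjugation by a coset representative, and we take the first representative to be $1$. Let $\mathcal G\subset\mathcal G^+$ be the closures of $G$ and $G^+$ in the isometry group of the product. Then $\mathcal G$ is open and of finite index in $\mathcal G^+$. A $Z$-bounded subset of $G$ is bounded in every copy, so $\mathcal G$ acts properly on the first copy. This action is cocompact and fixes $\infty_Z$. Hence $\mathcal G$ and $\mathcal G^+$ are amenable and non-elementary hyperbolic.

So $\mathcal G^+$ acts properly and cocompactly on a proper, geodesically complete $\CAT(-\kappa)$ space $X$, fixing a point $\infty_X$. The orbit maps of $\mathcal G$ give a coarsely $G$-equivariant quasi-isometry $Z\to X$. In particular, the $X$-bounded and $Z$-bounded subsets of $G$ coincide. Since $Z$ is not a quasi-line, $\infty_Z$ is the only boundary point fixed by $G$. It therefore corresponds to $\infty_X$, which is thus not isolated. An element of $G$ with $h>0$ is loxodromic on $Z$ with attracting point $\infty_Z$, and so is loxodromic on $X$ with attracting point $\infty_X$. The height change $h_X:G^+\to\R$ thus restricts on $G$ to a positive multiple of $h$. Rescale $X$ so that it restricts to $h$.

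If $G^+=\tilde G$, construct $Y$ from $W$ in the same way. Then $h_X+h_Y$ vanishes on $G$, and hence on $\tilde G$, so $\tilde G$ acts on $X\bowtie Y$. Otherwise choose $\sigma\in\tilde G\setminus G^+$, put $Y=X$, and define an action of $\tilde G$ on $X\times Y$ by
\[g(x,y)=(gx,\sigma g\sigma\inv y)\quad(g\in G^+),\qquad\sigma(x,y)=(y,\sigma^2x).\]
The identity $h_X(\sigma g\sigma\inv)=-h_X(g)$ holds on $G$, and hence on $G^+$. It implies $h_X(\sigma^2)=0$. So the action preserves $X\bowtie Y$, and it is isometric for any symmetric norm $\nu$. In both cases $G$ acts cocompactly on $Y$, and its $Y$-bounded and $W$-bounded subsets coincide.

It remains to check that $G$, and hence $\tilde G$, acts geometrically on $X\bowtie Y$. We use \eqref{eq:dist} throughout. A subset of $G$ which is bounded in $X\bowtie Y$ is both $Z$-bounded and $W$-bounded, so it is finite. This gives properness.

For cocompactness, fix $(x_0,y_0)$ of height $0$ and let $(x,y)\in X\bowtie Y$. Choose $g_1,g_2\in G$ with $g_1x_0$ uniformly close to $x$ and $g_2y_0$ uniformly close to $y$. Then $|h(g_1)-h(g_2)|$ is uniformly bounded. So $(g_1z_0,g_2w_0)$ is uniformly close to $Z\bowtie W$ in $Z\times W$, and hence to $go$ for some $g\in G$. Thus $g\inv g_1$ lies in a fixed $Z$-bounded set, and $g\inv g_2$ lies in a fixed $W$-bounded set. These sets are $X$-bounded and $Y$-bounded respectively, so $g(x_0,y_0)$ is uniformly close to $(x,y)$.
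\end{proof}

\subsection{Step 3: Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $G$ act geometrically on $X\bowtie Y$. Theorem \ref{thm:CL}(2) and Proposition \ref{prop:split} give a finite-index subgroup $(\Lambda\times L)\rtimes\Z$ satisfying Conditions 1 and 2. The group $\Lambda\times L$ is infinite, since otherwise $N_1$ would be trivial and $aq=1$, making $Z$ a line. The statement about boundaries follows from \eqref{eq:branch} and Theorem \ref{thm:CL}(2).

A group $L$ with a cross-wired shift is the increasing union of the finite groups $A_n\cap B_n$, so it is locally finite. By Theorem \ref{thm:C}, some $L^m$ lies in the finite group $A\cap B$. So $L$ has finite exponent.

Conversely, let $G$ contain $(\Lambda\times L)\rtimes\Z$ as in the statement. Since $\phi$ is horocyclic, the real Malcev completion of $\Lambda$ is $N_1\times N_2$, where $N_1=\exp\n_\infty^+$ and $N_2=\exp\n_\infty^-$. Moreover $\phi=(\phi_1,\phi_2\inv)$ with both $\phi_i$ expanding. The Zariski closure of $\langle\phi_i\rangle$ in $\Aut(N_i)$ is an abelian Lie group with finitely many components, so a power of $\phi_i$ lies on a one-parameter subgroup. Replacing $\Z$ by a finite-index subgroup, which preserves the hypotheses, we may assume $\phi_i=\delta^{(i)}_1$ for one-parameter groups $\delta^{(i)}$.

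By Heintze \cite{Hei}, the group $M_i=N_i\rtimes_{\delta^{(i)}}\R$ has a negatively curved left-invariant metric in which the $\R$-factor is orthogonal to $N_i$. Scale it so that this factor has unit speed. Then $\phi_i$ is a dilation of height $1$. Let $Z=M_1[aq]$ and $W=M_2[bq]$, with edges of length one.

Neither space is a line. Indeed, suppose $N_1$ is trivial and $aq=1$. Then $|\det\phi_2|\inv=b\ge1$, which forces $N_2$ to be trivial. Also $L$ is finite, so $\Lambda\times L$ is finite, contrary to hypothesis. The argument for $W$ is symmetric. Proposition \ref{prop:realize}, with $s=1$, now gives a geometric action of $(\Lambda\times L)\rtimes\Z$ on $Z\bowtie W$ by product maps. Proposition \ref{prop:extend} then gives a geometric action of $G$ on a horocyclic product.
\end{proof}

\end{document}
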